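\documentclass{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{notn}[subsection]{Notation}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{exmpls}[subsection]{Examples}

\renewcommand{\qedsymbol}{$\diamondsuit$}
\newcommand{\RR}{\mathbb R}
\newcommand{\Tb}{\overline T}
\newcommand{\hf}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title[Infinitesimal bialgebras over matroids]{Infinitesimal bialgebras over matroids and the hard Lefschetz theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

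\begin{abstract}
We extend the infinitesimal relation, used by Ronco to find the primitive elements of shuffle bialgebras, from the compositions of an integer to the flats of any matroid. In the degenerate case, where the structure theorem of Loday and Ronco fails, we classify the free and cofree bialgebras and compute their primitive elements. We prove that on the indecomposable ones, the coproduct followed by the product satisfies the hard Lefschetz theorem and the Hodge--Riemann relations. It follows that the inverse $Z$-polynomial of every matroid is unimodal, as conjectured by Gao, Ruan and Xie. We also obtain the equivariant statement, a lower bound theorem, and an analogue of Kalai's monotonicity for inverse Kazhdan--Lusztig polynomials.
\end{abstract}
\maketitle

\section*{Introduction}

This paper determines the primitive elements of certain bialgebras attached to an arbitrary matroid, and shows that these bialgebras have a Hodge theory.

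In \cite{Ro}, M. Ronco describes the primitive elements of shuffle bialgebras, among them the Malvenuto--Reutenauer algebra, by means of an associative product which satisfies the case $h=1$ of the relation
\begin{equation}\label{inf}
\Delta(xy)=\sum xy_{(1)}\otimes y_{(2)}+\sum x_{(1)}\otimes x_{(2)}y+h\,x\otimes y .
\end{equation}
By a theorem of Loday and Ronco \cite{LR}, a connected bialgebra of this type is free and cofree over its primitive part. For $h=0$, which is the relation of Joni and Rota \cite{JR}, the theorem fails, since a product of primitive elements is then primitive. A bialgebra may still be free and cofree, but its generators and its primitive elements are different spaces.

In degree $n$, relation \eqref{inf} is a statement about the Boolean lattice of compositions of $n$. It makes sense for the lattice of flats of any matroid $M$, and we call the resulting objects $M$-bialgebras. Lie bialgebras in the category of $\mathbb S$-modules give examples over the partition lattices. For $h\ne0$ the theorem of Loday and Ronco remains true. For $h=0$ we construct a graded real $M$-bialgebra $\Tb(M)$ and prove the following.
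\begin{itemize}
\item Every graded free and cofree $M$-bialgebra is a direct sum of shifted copies of the $\Tb(M/F)$, where $F$ runs over the flats (Theorem \ref{structure}).
\item The top component of $\Tb(M)$ has as Poincar\'e polynomial the inverse $Z$-polynomial $Y_M(t)$. Its primitive part has as Poincar\'e polynomial the inverse Kazhdan--Lusztig polynomial $Q_M(t)$ (Corollary \ref{char}).
\item On this component, the coproduct followed by the product satisfies the hard Lefschetz theorem and the Hodge--Riemann relations (Theorem \ref{main}).
\end{itemize}
The last statement is the main result. It implies that $Y_M(t)=\sum y_kt^k$ is unimodal for every matroid, which is Conjecture 1.4 of Gao, Ruan and Xie \cite{GRX}. More precisely, if $M$ has rank $r$, we show that
$$y_k-y_{k-1}\ \ge\ \binom rk-\binom r{k-1}\qquad\text{for }1\le k\le r/2 .$$
We also prove, for every flat $F$, the coefficientwise inequalities
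$$Q_M\ge Q_{M|F}\,Q_{M/F},\qquad Y_M\ge Y_{M|F}\,Y_{M/F}.$$

Kazhdan--Lusztig polynomials of matroids were introduced in \cite{EPW}, and $Q_M$ in \cite{GX}. For $Y_M$ see \cite{BHMPW,FMSV}. Braden, Huh, Matherne, Proudfoot and Wang \cite{BHMPW} proved a hard Lefschetz theorem for the intersection cohomology of a matroid, which gives the unimodality of the ordinary $Z$-polynomial. They also proved that $Q_M$ has nonnegative coefficients, and Coron \cite{Co} gave an operadic proof. The polynomial $Y_M$ satisfies a deletion formula \cite{BFMN}, and its unimodality was known for special families, such as sparse paving matroids \cite{GRX}. Unimodality can fail in this theory: it does for the Kazhdan--Lusztig polynomial itself \cite{CL}. Our proof uses neither intersection cohomology nor Chow rings. Apart from linear algebra, the main theorem needs only Folkman's theorem on geometric lattices.

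For complex hyperplane arrangements, the quadratic relations of an $M$-bialgebra are those of the quivers of Khoroshkin and Varchenko \cite{KV}, which go back to \cite{SV}. Aguiar and Mahajan \cite{AM} developed a theory of bialgebras over real arrangements. The bialgebra $\Tb(M)$ is an analogue of a tilting sheaf \cite{BBM}, and the inductive extension of morphisms in Section 5 is like the one in Foissy's work on free and cofree Hopf algebras \cite{Foi}.

The method is as follows.
\begin{enumerate}
\item We keep $h$ as a variable and build a bialgebra over $\RR[h]$, one flat at a time. Each component has a one-parameter family of finite dimensional quotients. Forms over a polynomial ring in one variable play a similar role in Williamson's local Hodge theory \cite{Wi}.
\item At a new flat, we read the degrees of the missing generators from a space of harmonic elements on the smaller flats. This step is modelled on the Hodge--Lefschetz modules of \cite{GN}.
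\item We deduce the hard Lefschetz theorem by factoring the Lefschetz operator through the smaller flats, as in \cite{dCM} and \cite{EW}.
\item We obtain the Hodge--Riemann relations near one end of the family by comparing two Laplacians, and everywhere else by continuity.
\end{enumerate}

Section 1 collects what is needed on matroids and Lefschetz spaces. Sections 2 and 3 introduce $M$-algebras and $M$-bialgebras, give examples, and treat the case $h\neq0$. The main theorem is proved in Section 4, and the classification in Section 5. Section 6 contains the inequalities.

\section{Preliminaries}

\head{Matroids.} Let $M$ be a matroid of rank $r$, without loops, on a finite set $E$ (see \cite{Ox}). The letters $F,G,H$ denote flats, $F\lessdot G$ means that $G$ covers $F$, and $\mu$ is the M\"obius function of the lattice of flats. We use two standard facts.
\begin{itemize}
\item[(M1)] For $F\subseteq H$, the sets $G\setminus F$ with $F\lessdot G\subseteq H$ form a partition of $H\setminus F$.
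\item[(M2)] Two distinct flats which cover their meet are covered by their join.
\end{itemize}
The flats of the restriction $M|F$ are those contained in $F$. The flats of the contraction $M/F$ are identified with those containing $F$.

\begin{defn}\label{QY}
The polynomials $Q_M(t)$ and $Y_M(t)$ are equal to $1$ if $r=0$. For $r>0$ they are determined by the conditions $\deg Q_M<r/2$ and
$$Y_M(t)=\sum_F Q_{M|F}(t)\,|\mu(F,E)|\,t^{\,r-\rk F},\qquad t^rY_M(t^{-1})=Y_M(t).$$
\end{defn}

These are the usual polynomials (see \cite{GX} and \cite[\S1 and Lemma 2.2]{GRX}). The conditions determine them even among Laurent polynomials: by induction, the difference of two solutions is symmetric about $r/2$ and has all its exponents below $r/2$.

For $F\subseteq G$, let $\Fl(F,G)$ be the real vector space spanned by the chains $F=F_0\lessdot\dots\lessdot F_k=G$, subject to the following relations: for $0<i<k$, the sum over all choices of $F_i$, the other flats being fixed, is zero. For $F\neq G$ this is the top reduced cohomology of the open interval $(F,G)$. By Folkman's theorem \cite{Fol}, that interval has no other reduced cohomology, and $\dim\Fl(F,G)=|\mu(F,G)|$. Appending a flat to a chain gives maps $\Fl(F,G)\to\Fl(F,H)$ for $G\lessdot H$.

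\begin{lem}\label{folk}
Let $\Pi$ be a nonempty lower set in the poset of flats containing $F$. The complex $\bigoplus_{G\in\Pi}\Fl(F,G)$, with $\Fl(F,G)$ in cohomological degree $\rk G-\rk F-1$, computes the reduced cohomology of the poset $\Pi\setminus\{F\}$. In particular it is exact if $\Pi=[F,H]$ with $H\ne F$.
\end{lem}

\begin{proof}
Filter the augmented cochain complex of $\Pi\setminus\{F\}$ by the rank of the largest element of a chain, assigning the empty chain to $F$. In the associated graded complex, the chains with largest element $G\neq F$ form a shifted copy of the augmented cochain complex of $(F,G)$. By Folkman's theorem the first page of the spectral sequence has a single row, which is the stated complex up to signs depending only on the degree. If $\Pi=[F,H]$, the poset $\Pi\setminus\{F\}$ has a largest element, so it is contractible.
\end{proof}

\head{Lefschetz spaces.} We reserve the word \emph{primitive} for coproducts, and speak of lowest vectors in Lefschetz theory.

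\begin{defn}
A \emph{Lefschetz space of index $\rho$} is a finite dimensional graded real vector space $V=\bigoplus_{w\equiv\rho\ (2)}V^w$, equipped with
\begin{enumerate}
\item a nondegenerate symmetric form such that $(V^w,V^{w'})=0$ for $w+w'\ne0$;
\item a self-adjoint operator $\ell$ of degree $2$ such that $\ell^w:V^{-w}\to V^w$ is bijective for all $w\ge0$ (the hard Lefschetz property).
\end{enumerate}
An element $p\in V^{-w}$, with $w\geq0$, is a \emph{lowest vector} if $\ell^{w+1}p=0$. The space is \emph{polarized} if the Hodge--Riemann relations hold, that is, if
$$(-1)^{(\rho-w)/2}\,(p,\ell^wp)>0\qquad\text{for every lowest vector }0\neq p\in V^{-w}.$$
\end{defn}

These properties are unchanged when the form or $\ell$ is multiplied by a positive number. A Lefschetz space is the direct sum of the spaces of vectors $\ell^kp$, with $p$ lowest of degree $-w$ and $0\le k\le w$. Define
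$$*\,\ell^kp=(-1)^{(\rho-w)/2}\frac{k!}{(w-k)!}\,\ell^{w-k}p,\qquad f\ell^kp=k(w-k+1)\,\ell^{k-1}p .$$
Then $*$ is a self-adjoint involution, and $[\ell,f]$ is the operator $\kappa$ which multiplies $V^w$ by $w$. The \emph{Hodge form} $\hf xy=(x,*y)$ is symmetric and nondegenerate. The summands above are orthogonal for it, and
\begin{equation}\label{norm}
\hf{\ell^kp}{\ell^kp}=\frac{k!}{(w-k)!}\,(-1)^{(\rho-w)/2}(p,\ell^wp).
\end{equation}
So $V$ is polarized if and only if the Hodge form is positive definite, and it suffices to check this in degrees $\le0$. We write $\dagger$ for adjoints with respect to Hodge forms, whether they are definite or not.

\begin{lem}\label{kahler}
Let $V$ and $V'$ be Lefschetz spaces of indices $\rho$ and $\rho-1$. Let $d:V\to V'$ and $\partial:V'\to V$ be maps of degree $1$ which commute with $\ell$ and are adjoint for $(\ ,\ )$. Then
$$\partial^\dagger=[d,f],\qquad d^\dagger=[f,\partial].$$
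Moreover, $\ker d\cap\ker\partial^\dagger$ is stable under $\ell$ and has the hard Lefschetz property.
\end{lem}

\begin{proof}
We have $\partial^\dagger=*d*$ and $d^\dagger=*\partial*$. Let $p\in V^{-w}$ be lowest. As $\ell^{w+1}dp=0$, we may write $dp=a+\ell b$, with $a$ and $b$ lowest of degrees $-w+1$ and $-w-1$, and $a=0$ if $w=0$. The definitions give
$$*d*\ell^kp=k\,\ell^{k-1}a-(w-k+1)\,\ell^kb=(df-fd)\,\ell^kp .$$
For $\partial$ the computation is the same, except that the index goes up instead of down, which changes the sign.

The space $\ker d\cap\ker(*d*)$ is stable under $*$. It is stable under $\ell$ because $[\partial^\dagger,\ell]=[\kappa,d]=d$. On it, $\ell^w$ is therefore an injective map between the components of degrees $-w$ and $w$, which have equal dimensions.
\end{proof}

\head{Reductions.} Let $R=\RR[h]$, with $h$ of degree $2$. Let $A$ be a graded free $R$-module of finite rank with a \emph{perfect form}, that is, a symmetric bilinear form $\langle\ ,\ \rangle$ which induces an isomorphism $A\to A^*=\operatorname{Hom}_R(A,R)$ of degree $0$. Let $\Theta$ be an injective self-adjoint endomorphism of $A$ of degree $2$. Its determinant is a nonzero monomial, so $\Theta$ is invertible over $\RR[h,h^{-1}]$ and $A/\Theta A$ is finite dimensional. We always equip $A/\Theta A$ with the symmetric form
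$$(x,y)=\text{the coefficient of }h^{-1}\text{ in }\langle x,\Theta^{-1}y\rangle .$$
It pairs opposite degrees. It is nondegenerate, since $(A,y)=0$ implies $\langle A,\Theta^{-1}y\rangle\subseteq R$, and hence $y\in\Theta A$.

\begin{rem}\label{red}
(1) If an endomorphism $\Theta$ of an exact complex $C$ is injective on each term, then $C/\Theta C$ is exact, by the long exact sequence.

(2) Suppose that $\Theta$ depends continuously on a parameter in an interval, and remains injective. In each degree the spaces $A/\Theta A$ form a vector bundle, and the form is continuous. Suppose that they are all Lefschetz spaces, for a continuous family of operators $\ell$. The lowest vectors are kernels of surjective maps, so they form subbundles, and the Hodge forms are continuous. Being nondegenerate, they are positive definite for all values of the parameter or for none.
\end{rem}

\section{$M$-algebras}

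From now on the ground ring is either $R$, or the field $\RR$ with a chosen element $h\in\RR$. The modules $A_F$ and $V_F$ below are free of finite rank. Over $R$ they are always graded, and the structure maps have degree $1$. The same convention defines graded objects over $\RR$ when $h=0$. All the definitions make sense on any lower set of flats.

\begin{defn}
An \emph{$M$-algebra} is a family of modules $A_F$, indexed by the flats, with maps $\partial_{GF}:A_F\to A_G$ for $F\lessdot G$, such that
\begin{equation}\tag{A}
\sum_{G:\ F\lessdot G\lessdot H}\partial_{HG}\,\partial_{GF}=0\qquad\text{for all }F,H .
\end{equation}
\end{defn}

The free $M$-algebra on a family $(V_F)$ is given by
\begin{equation}\label{free}
A_H=\bigoplus_{F\subseteq H}V_F\otimes_\RR\Fl(F,H).
\end{equation}
In the graded case $\Fl(F,H)$ is placed in degree $\rk H-\rk F$.

\begin{notn}
Fix a flat $H$. Let $C_i=C_i(H)$ be the direct sum of the $A_F$ with $F\subseteq H$ and $\rk F=\rk H-i$. The structure maps add up to $\partial:C_i\to C_{i-1}$, with $\partial=0$ on $C_0=A_H$, and (A) says that $\partial^2=0$. Put
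$$\Lambda_H=C_1/\partial C_2,\qquad \Ind_H=A_H/\partial C_1 .$$
The module $\Lambda_H$ depends only on the flats strictly contained in $H$. We grade it so that the projection $C_1\to\Lambda_H$ has degree $1$.
\end{notn}

\begin{lem}\label{crit}
{\rm (1)} If $A$ is free on the lower set of flats strictly contained in $H$, then $\Lambda_H$ is a free module, and $\cdots\to C_2\to C_1\to\Lambda_H\to0$ is exact.

{\rm (2)} An $M$-algebra $A$ is free if and only if, for all $H$, the map $\Lambda_H\to A_H$ is injective and $\Ind_H$ is a free module. In that case $A$ is free on any family of complements of the $\Lambda_H$.
\end{lem}

\begin{proof}
For the algebra \eqref{free}, Lemma \ref{folk} shows that the complex $C(H)$ is the direct sum of $V_H\subseteq C_0$ and of an exact complex. So $\Lambda_H=\bigoplus_{F\subsetneq H}V_F\otimes\Fl(F,H)$. This proves (1) and one implication of (2). Conversely, choose complements $V_H$. By induction on $H$, the map from the free algebra on $(V_H)$ to $A$ is bijective on $\Lambda_H$, and hence on the component of $H$.
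\end{proof}

\section{$M$-bialgebras}

\begin{defn}
An \emph{$M$-bialgebra} is an $M$-algebra $A$ with maps $d_{FG}:A_G\to A_F$, for $F\lessdot G$, such that
\begin{align}
&\sum_{G:\ F\lessdot G\lessdot H}d_{FG}\,d_{GH}=0&&\text{for all }F,H,\tag{C}\\
&d_{F'G}\,\partial_{GF}=-\partial_{F',F\cap F'}\,d_{F\cap F',F}&&\text{for }F\ne F'\text{ covered by }G,\tag{B1}\\
&d_{FG}\,\partial_{GF}=|G\setminus F|\,h&&\text{for }F\lessdot G.\tag{B2}
\end{align}
The right side of (B1) is zero when $F$ does not cover $F\cap F'$.
\end{defn}

These maps add up to $d:C_i\to C_{i+1}$, with $d^2=0$. We put
$$\Prim_H=\ker(d:A_H\to C_1),\quad Z_H=\ker(d:C_1\to C_2),\quad D_H=\sum_{F\lessdot H}\partial_{HF}\,d_{FH}.$$
The elements of $\Prim_H$ are called \emph{primitive}. The operator $D=D_H$ on $A_H$ is the coproduct followed by the product. The dual modules $A_F^*$, with the transposed maps, form an $M$-bialgebra, and $A$ is \emph{cofree} if this dual is free. Over $\RR$, this means that all the maps $A_H\to Z_H$ are surjective.

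\begin{exmpls}\label{ex}
{\bf a) Infinitesimal and shuffle bialgebras.} Let $B=\bigoplus_{n\ge1}B_n$ be a graded associative algebra and coassociative coalgebra of finite type which satisfies \eqref{inf}. Let $M$ be the Boolean matroid on $E=\{1,\dots,n-1\}$. A flat $F$ gives the composition $(n_1,\dots,n_k)$ of $n$ with cuts at the elements of $E\setminus F$. Put $A_F=B_{n_1}\otimes\dots\otimes B_{n_k}$. If $i$ is the $j$-th cut and $G=F\cup\{i\}$, let $\partial_{GF}$ be $(-1)^j$ times the product of the factors $j$ and $j+1$, and let $d_{FG}$ be $(-1)^j$ times the corresponding component of $\Delta$. Then (A) and (C) express associativity and coassociativity. Relation (B1) accounts for the two sums in \eqref{inf}, and (B2) for its last term. By \cite[\S3]{Ro}, a shuffle bialgebra of finite type, with its product $\bullet_0$, is an example with $h=1$.

\smallskip\noindent{\bf b) Lie bialgebras in $\mathbb S$-modules.} Let $\mathfrak g$ be such a Lie bialgebra, of finite type and with $\mathfrak g(0)=0$. The flats of the complete graph on $n$ vertices are the partitions $F=\{I_1,\dots,I_k\}$ of its vertex set. Let $A_F$ be spanned by the exterior products $x_1\wedge\dots\wedge x_k$ with $x_j\in\mathfrak g(I_j)$. The two Chevalley--Eilenberg differentials make $A$ a bialgebra with $h=0$.

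\smallskip\noindent{\bf c) Minors.} An $M$-bialgebra restricts to an $M|F$-bialgebra on the flats contained in $F$, and to an $M/F$-bialgebra on the flats containing $F$. Conversely, an $M/F$-bialgebra extended by zero is an $M$-bialgebra. Extension by zero does not change the complexes $C(H)$ for $H\supseteq F$, so it preserves freeness, cofreeness and primitive elements.
\end{exmpls}

\begin{lem}\label{step}
Let $A$ be a bialgebra on the flats strictly contained in $H$. Let $\Omega$ be the operator on $\bigoplus_{i\ge1}C_i$ which acts on $A_F$ by $D_F+|H\setminus F|\,h$.
\begin{enumerate}
\item $\Omega$ commutes with $\partial$ and $d$, and $\partial d+d\partial=\Omega$ on $C_i$ for $i\ge2$.
\item The operator $\varphi=\Omega-\partial d$ on $C_1$ induces a map $\varphi:\Lambda_H\to Z_H$.
\item To extend $A$ to $H$ is to give a factorization $\Lambda_H\xrightarrow{\partial}A_H\xrightarrow{d}Z_H$ of $\varphi$. If we then put $\Omega=D_H$ on $C_0$, we have $\partial d+d\partial=\Omega$ on the whole complex.
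\item Suppose $h\ne0$. Over the field of fractions, the eigenvalues of $\Omega$ on $C_i$ are positive integer multiples of $h$ for $i\ge1$. For any extension, those of $D_H$ are nonnegative integer multiples of $h$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $A$ is defined at a flat $G$, and consider $\partial d+d\partial$ on $C(G)$. Its components $A_F\to A_{F'}$ with $F\ne F'$ vanish by (B1) and (M2). Its component $A_F\to A_F$ is $D_F+|G\setminus F|\,h$ by (B2) and (M1). This operator commutes with $\partial$ and $d$, because $\partial^2=d^2=0$. For $G\subsetneq H$ it differs from $\Omega$ by a scalar, so $\Omega$ commutes with every $\partial_{GF}$ and $d_{FG}$. The same computation applies to $C_i(H)$ for $i\ge2$, since it does not involve $A_H$. This proves (1).

On $C_2$ we get $\partial d\partial=\partial\Omega$, so $\varphi\partial=0$. In the same way $d\varphi=0$, which proves (2). The components of the equation $d\partial=\varphi$ on $C_1$ are exactly (B1) and (B2) for $G=H$. This gives (3).

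We prove (4) by induction. The assertion on the $D_F$ with $F\subsetneq H$ gives the one on $\Omega$. If $x$ is an eigenvector of $D_H=\partial d$ with a nonzero eigenvalue, then $dx\ne0$ is an eigenvector of $\Omega$ in $C_1$ with the same eigenvalue.
\end{proof}

The next statement is the theorem of Loday and Ronco in this setting. It is close to the nonresonant case of \cite{SV,KV} and to the rigidity theorems of \cite{AM}.

\begin{prop}
Over $\RR$, with $h\ne0$, every $M$-bialgebra is free on its primitive elements, and is cofree. The functor $\Prim$ is an equivalence between $M$-bialgebras and families of finite dimensional vector spaces indexed by the flats.
\end{prop}

\begin{proof}
By Lemma \ref{step}, $\Omega$ is invertible on $C_i$ for $i\ge1$, and hence on $\Lambda_H$. The composite of $\Lambda_H\to A_H$ with the map $A_H\to\Lambda_H$ induced by $d$ is $\Omega$. So $\Lambda_H$ embeds in $A_H$ and meets $\Prim_H$ trivially. For $x\in A_H$, the element $x-\partial\Omega^{-1}dx$ is primitive. Thus $A_H=\Lambda_H\oplus\Prim_H$, and Lemma \ref{crit} applies. Cofreeness follows by duality.

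Conversely, on a free algebra $A_H=\Lambda_H\oplus V_H$, the only coproduct which makes the $V_H$ primitive is given recursively by $d=(\varphi,0)$. It exists by Lemma \ref{step}, and it is natural in $(V_H)$.
\end{proof}

\section{Primitive elements and the hard Lefschetz theorem}

\begin{thm}\label{main}
There is a free $M$-bialgebra $T$ over $R$, with perfect forms on the $T_F$ for which $d$ is adjoint to $\partial$, such that $T_\emptyset=R$ and the following hold for every flat $F$.
\begin{enumerate}
\item The degrees of $T_F$ are congruent to $\rk F$ modulo $2$.
\item If $F\ne\emptyset$, then $\Ind_F$ is generated in negative degrees, and $\Prim_F\cong\Ind_F^*$ is generated in positive degrees.
\item For every real $s\ge0$, the space $T_F/(h+sD)T_F$, with the operator $D$, is a polarized Lefschetz space of index $\rk F$.
\end{enumerate}
If a finite group $\Gamma$ acts on $M$, then $T$ may be chosen so that $\Gamma$ acts on it by isometries $T_F\to T_{\gamma F}$ commuting with $\partial$ and $d$.
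\end{thm}

The proof is by induction on the rank of the flat, starting from $T_\emptyset=R$ with $\langle1,1\rangle=1$. The construction at a flat involves only the restriction of $M$ to it. So we assume that $r\ge1$ and that $T$ is given, with the stated properties, on all flats other than $E$. We use the notation of Lemma \ref{step} with $H=E$, and write $\Lambda=\Lambda_E$ and $Z=Z_E$. The operators $\Omega$ and $\varphi$ are self-adjoint.

The resolution in Lemma \ref{crit}(1) consists of free modules, so its dual
\begin{equation}\label{exact}
0\longrightarrow Z\longrightarrow C_1\xrightarrow{\ d\ }C_2\xrightarrow{\ d\ }\cdots
\end{equation}
is exact. For $c\ge0$ and $i\ge1$, put
$$V_i(c)=C_i/(\Omega+ch)C_i,\qquad \ell=-h .$$
On $T_F$, with $m=|E\setminus F|>0$, we have $\Omega+ch=D_F+(m+c)h$, so that $\ell=D_F/(m+c)$ in the quotient. By the induction hypothesis with $s=1/(m+c)$, the space $V_i(c)$ is a polarized Lefschetz space of index $r-i$. Since $\partial$ and $d$ commute with $\Omega$, they induce maps between these spaces which are adjoint for $(\ ,\ )$. Hence Lemma \ref{kahler} applies to them.

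\begin{lem}\label{local}
The $R$-module $N=Z/\varphi C_1$ is generated in degrees $\le0$.
\end{lem}

\begin{proof}
Write $V_i=V_i(0)$. By Lemma \ref{step}(4) and Remark \ref{red}(1), the complex \eqref{exact} remains exact modulo $\Omega$. In particular $Z/\Omega Z$ is the kernel of $d$ on $V_1$. We have $\Omega Z=\varphi Z\subseteq\varphi C_1$, and $\varphi=-\partial d$ on $V_1$. Therefore
$$N\cong\ker(d:V_1\to V_2)\,/\,\partial dV_1 .$$
Let $\mathcal H$ be the orthogonal complement of $\partial dV_1$ in $\ker d$, for the Hodge form. As this form is positive definite, $\mathcal H$ maps isomorphically onto $N$.

An element $x\in\ker d$ lies in $\mathcal H$ if and only if $y=\partial^\dagger x\in V_2$ satisfies $d^\dagger y=0$. By Lemma \ref{kahler}, $y=dfx-fdx=dfx$. So $d^\dagger y=0$ implies $\hf yy=\hf{fx}{d^\dagger y}=0$, and then $y=0$. This shows that
$$\mathcal H=\ker d\cap\ker\partial^\dagger .$$
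By Lemma \ref{kahler}, $\mathcal H$ is stable under $h$ and has the hard Lefschetz property. So $N\cong\mathcal H$ as graded $R$-modules, and every element of positive degree lies in $hN$.
\end{proof}

\begin{prop}\label{build}
The bialgebra $T$ and its forms extend to $E$ in such a way that $T$ is free and satisfies {\rm(1)} and {\rm(2)} of Theorem \ref{main}.
\end{prop}

\begin{proof}
Write $\partial:C_1\to\Lambda$ for the projection. The formula $b(\partial x,\partial y)=\langle x,\varphi y\rangle$ defines a symmetric form of degree $0$ on the free module $\Lambda$. The form on $C_1$ identifies $Z$ with $\Lambda^*$, lowering degrees by one, and it identifies $\varphi$ with $b:\Lambda\to\Lambda^*$. By Lemma \ref{local}, the cokernel of $b$ is generated in negative degrees.

Choose a graded complement of the radical of $b$ in $\Lambda/h\Lambda$, lift it to $\Lambda$, and let $\Lambda'$ be the submodule that it generates. By Nakayama's lemma $b$ is perfect on $\Lambda'$. So there is an orthogonal decomposition $\Lambda=\Lambda'\oplus U$, with $b(U,U)\subseteq hR$. The reduction modulo $h$ of the cokernel of $b$ is then $U^*/hU^*$. Hence $U^*$ is generated in negative degrees. Put
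$$T_E=\Lambda\oplus U^*=\Lambda'\oplus U\oplus U^* .$$
Extend $b$ to $T_E$ by letting $U^*$ be orthogonal to itself and to $\Lambda'$, and paired with $U$ by evaluation. This form is perfect.

Let $d:T_E\to C_1$ be the adjoint of $\partial:C_1\to\Lambda\subseteq T_E$. It takes values in $Z$, and $d\partial=\varphi$ by the definition of $b$. By Lemmas \ref{step}(3) and \ref{crit}(2), we have obtained a free $M$-bialgebra. Finally $\Ind_E=U^*$ and $\Prim_E=\Lambda^\perp\cong\Ind_E^*$, and all degrees in $T_E$ are congruent to $r$ modulo $2$.
\end{proof}

By duality, the complex
\begin{equation}\label{exact2}
0\longrightarrow\Prim_E\longrightarrow T_E\xrightarrow{\ d\ }C_1\xrightarrow{\ d\ }C_2\longrightarrow\cdots
\end{equation}
is now exact.

\begin{prop}\label{HL}
For every $s\ge0$, the space $T_E/(h+sD)T_E$, with the operator $D$, is a Lefschetz space of index $r$.
\end{prop}

\begin{proof}
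Let $W_i=C_i/(h+s\Omega)C_i$ for $i\ge0$, so that $W_0$ is the space in question. On $T_F$, with $m=|E\setminus F|$, we have
$$h+s\Omega=(1+sm)\Bigl(h+\frac{s}{1+sm}\,D_F\Bigr),$$
and $\Omega=D_F/(1+sm)$ in the quotient. So $W_1$, with the operator $\Omega$, is polarized.

The operator $h+s\Omega$ is injective on each term of \eqref{exact2}, by Lemma \ref{step}(4), and it acts as $h$ on $\Prim_E$. By Remark \ref{red}(1), the kernel of $d:W_0\to W_1$ is $\Prim_E/h\Prim_E$, which lies in positive degrees. Thus
\begin{equation}\label{inj}
d:W_0\to W_1\ \text{ is injective in degrees }\le0 .
\end{equation}
Let $x\in W_0^{-w}$ satisfy $D^wx=0$, with $w\ge1$. Then $dx$ has degree $-(w-1)$ and is killed by $\Omega^w$, so it is a lowest vector. Moreover
$$(dx,\Omega^{w-1}dx)=(x,\partial d\,D^{w-1}x)=(x,D^wx)=0 .$$
As $W_1$ is polarized, $dx=0$, and $x=0$ by \eqref{inj}. So $D^w:W_0^{-w}\to W_0^w$ is injective. These two spaces are dual to each other, so it is bijective.
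\end{proof}

\begin{prop}\label{HR}
The Lefschetz spaces of Proposition \ref{HL} are polarized.
\end{prop}

\begin{proof}
By Remark \ref{red}(2) it is enough to treat one value of $s$. For $c>0$, put $V_0(c)=T_E/(D+ch)T_E$, with $\ell=-h$. Up to positive factors in the form and in the operator, this is the Lefschetz space with $s=1/c$.

On $\bigoplus_{i\ge0}V_i(c)$ we have $\partial d+d\partial=c\,\ell$. Consider the Laplacians
$$\square_d=dd^\dagger+d^\dagger d,\qquad\square_\partial=\partial\partial^\dagger+\partial^\dagger\partial .$$
The first commutes with $d$, and the second with $\partial^\dagger$. Lemma \ref{kahler} gives
\begin{equation}\label{lap}
\square_\partial-\square_d=[\partial d+d\partial,f]=c\,\kappa .
\end{equation}

The operator $\square_d$ on $V_2(c)$ involves only the polarized spaces $V_1(c)$, $V_2(c)$ and $V_3(c)$. So it is defined, self-adjoint and continuous for all $c\ge0$. At $c=0$ it is positive definite, because \eqref{exact} is exact modulo $\Omega$. We fix $c>0$ so small that
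\begin{equation}\label{gap}
\text{every eigenvalue of $\square_d$ on $V_2(c)$ is greater than $c$,}
\end{equation}
and we write $V_i=V_i(c)$.

Suppose that $V_0$ is not polarized. Let $w\ge0$ be the largest integer such that the Hodge form is not positive definite on $V_0^{-w}$. On this space the form $\hf x{\square_dx'}=\hf{dx}{dx'}$ is positive definite, by \eqref{inj}. Diagonalize it simultaneously with the Hodge form, which is nondegenerate. We get an element $x\in V_0^{-w}$ with
$$\hf xx<0,\qquad\square_dx=\lambda x,\qquad\lambda<0 .$$
Put $y=\partial^\dagger x\in V_1^{-w-1}$. As $\partial$ vanishes on $V_0$, equation \eqref{lap} gives
$$\partial y=\square_\partial x=(\lambda-cw)\,x .$$
Then $\square_\partial y=(\lambda-cw)y$, and a second use of \eqref{lap} gives $\square_dy=(\lambda+c)y$. It follows that $\square_d\,dy=(\lambda+c)\,dy$. Since $\lambda+c<c$, condition \eqref{gap} forces $dy=0$.

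The complex \eqref{exact2} is exact modulo $\Omega+ch$, so $y=dx'$ for some $x'\in V_0^{-w-2}$. Hence
$$(\lambda-cw)\,x=\partial dx'=c\,\ell x' ,$$
and $x\in\ell V_0^{-w-2}$, because $\lambda-cw<0$. By the choice of $w$, the Hodge form is positive definite on $V_0^{-w-2}$. By \eqref{norm} it is then positive definite on $\ell V_0^{-w-2}$. This contradicts $\hf xx<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{build}, \ref{HL} and \ref{HR} complete the induction. The only choices were a complement and its lift, in Proposition \ref{build}. If $\Gamma$ acts, we take one flat in each orbit and make these choices invariant under its stabilizer, using Maschke's theorem. We then transport the result to the other flats of the orbit.
\end{proof}

We put $\Tb(M)=T/hT$. It is a graded real $M$-bialgebra with $h=0$, which is free and self-dual, and hence cofree. At every flat $F\ne\emptyset$, its space $\Ind_F$ lies in negative degrees, and the dual space $\Prim_F$ lies in positive degrees. The case $s=0$ of Theorem \ref{main} says that $\Tb(M)_F$, with the operator $D$, is a polarized Lefschetz space.

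\begin{cor}\label{char}
For the bialgebra $\Tb=\Tb(M)$ we have
$$Y_M(t)=\sum_k\dim\Tb_E^{\,2k-r}\,t^k,\qquad Q_M(t)=\sum_k\dim\Prim_E^{\,r-2k}\,t^k .$$
\end{cor}

\begin{proof}
For each flat $F$, consider the Laurent polynomials
$$Y_F=\sum_k\dim\Tb_F^{\,2k-\rk F}\,t^k,\qquad Q_F=\sum_k\dim\Ind_F^{\,2k-\rk F}\,t^k .$$
Formula \eqref{free} gives $Y_H=\sum_{F\subseteq H}Q_F\,|\mu(F,H)|\,t^{\rk H-\rk F}$. Self-duality shows that $Y_H$ is symmetric about $\rk H/2$. For $H\ne\emptyset$, the exponents of $Q_H$ are smaller than $\rk H/2$. These are the conditions of Definition \ref{QY}, so $Y_H=Y_{M|H}$ and $Q_H=Q_{M|H}$ for all $H$. Finally, $\Prim_E$ is dual to $\Ind_E$.
\end{proof}

\begin{exmpls}
{\bf a)} In rank one, $\Tb_E$ has a basis $z,y$ of degrees $-1,1$, with $dz=1$, $\partial1=y$ and $dy=0$. The generator is $z$, the primitive element is $y$, and $Dz=y$.

\smallskip\noindent{\bf b)} In rank two, with $n$ points, $\varphi(z_e)=-\sum_{e'\ne e}y_{e'}$ and $\varphi(y_e)=0$ when $h=0$. The first map has determinant $1-n\neq0$. So the radical of $b$ is spanned by the $\partial y_e$, whose only relation is that their sum is zero. One adds $n-1$ generators of degree $-2$, and finds $Q_M=n-1$ and $Y_M=(n-1)+nt+(n-1)t^2$.
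\end{exmpls}

\section{Free and cofree $M$-bialgebras}

In the rest of the paper bialgebras are real and graded, with $h=0$, and morphisms have degree $0$. We regard $\Tb(M/F)$ as an $M$-bialgebra, as in Example \ref{ex}\,c).

\begin{lem}\label{extend}
If $A$ is free and $B$ is cofree, any morphism $A\to B$ defined on a lower set of flats extends to all flats.
\end{lem}

\begin{proof}
Let $H$ be minimal outside the lower set. The morphism $\alpha$ induces maps $\Lambda_H(A)\to\Lambda_H(B)$ and $Z_H(A)\to Z_H(B)$ which commute with $\varphi$. On the subspace $\Lambda_H(A)$ of $A_H$, put $\alpha(\partial x)=\partial\alpha(x)$. On a graded complement, choose $\alpha$ so that $d\alpha=\alpha d$. This is possible because $B_H\to Z_H(B)$ is surjective.
\end{proof}

\begin{lem}\label{auto}
Let $V$ be a finite dimensional graded vector space. An endomorphism of $V\otimes\Tb(M/F)$ which is bijective at the flat $F$ is an automorphism.
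\end{lem}

\begin{proof}
Let $H\supsetneq F$, and suppose that the endomorphism is bijective at all smaller flats. Then it is bijective on $C_1(H)$ and on $\Lambda_H$. So an element of its kernel at $H$ is primitive. In $\Tb(M/F)$ the map $\Prim_H\to\Ind_H$ is zero for reasons of degree, so $\Prim_H\subseteq\Lambda_H$. This inclusion persists after tensoring with $V$. Hence the kernel at $H$ is zero.
\end{proof}

\begin{thm}\label{structure}
Let $B$ be a free and cofree $M$-bialgebra, and let $W_F$ be the image of $\Prim_F(B)\to\Ind_F(B)$. Then
$$B\cong\bigoplus_FW_F\otimes\Tb(M/F).$$
In particular $\Tb(M)$ is, up to isomorphism, the only indecomposable free and cofree $M$-bialgebra whose component at $\emptyset$ is $\RR$ in degree $0$.
\end{thm}

\begin{proof}
Let $F$ be minimal with $B_F\ne0$. On the lower set of flats which do not strictly contain $F$, the identity of $B_F$ defines morphisms in both directions between $B_F\otimes\Tb(M/F)$ and $B$. They extend by Lemma \ref{extend}. By Lemma \ref{auto}, they exhibit $B_F\otimes\Tb(M/F)$ as a direct summand of $B$. The complementary summand is free and cofree by Lemma \ref{crit}, so a decomposition exists by induction on the dimension. For $\Tb(M/F)$, the image of $\Prim_G\to\Ind_G$ is $\RR$ if $G=F$ and zero otherwise. This identifies the multiplicities.
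\end{proof}

\begin{prop}\label{upper}
The restriction of a free and cofree $M$-bialgebra to the flats containing $F$ is a free and cofree $M/F$-bialgebra.
\end{prop}

\begin{proof}
By duality it suffices to prove freeness. Let $H$ contain $F$, let $G\subseteq H$, and let $J$ be the join of $F$ and $G$. By \eqref{free} and Lemma \ref{crit}, it is enough to show that the complex
$$K=\bigoplus_{H'\in[J,H]}\Fl(G,H')$$
is exact except at $H'=H$. If $J=G$, this follows from Lemma \ref{folk}.

Otherwise $K$ is a subcomplex of the exact complex attached to $[G,H]$, and the quotient is the complex attached to $\Pi=[G,H]\setminus[J,H]$. Put $\rho=\rk H-\rk G$. Add a new element freely to the flat $J$ of $(M|H)/G$ (see \cite[\S7.2]{Ox}). Then $\Pi$ is the set of flats of this extension which do not contain the new element. A geometric lattice of rank $\rho$, with all elements greater than or equal to one atom removed, is pure of rank $\rho-1$ and shellable \cite{WW}. So $\Pi\setminus\{G\}$ has reduced cohomology only in degree $\rho-2$. By Lemma \ref{folk} and the long exact sequence, $K$ has cohomology only in degree $\rho-1$, that is, at $H$.
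\end{proof}

\section{Applications}

Write $Y_M(t)=\sum y_kt^k$, $Q_M(t)=\sum q_kt^k$ and $\Tb=\Tb(M)$. The polynomial $Y_M$ of a matroid with loops is defined by deleting them \cite{GRX}, so the assumption that $M$ has no loops is harmless for its unimodality.

\head{I. Unimodality of the inverse $Z$-polynomial.} When a finite group $\Gamma$ acts on $M$, Definition \ref{QY} has a version with coefficients in the representation ring of $\Gamma$. One replaces $|\mu(F,E)|$ by $\Fl(F,E)$, sums over the orbits of flats, and induces from their stabilizers. This gives the equivariant inverse $Z$-polynomial $\sum y_k^\Gamma t^k$ studied in \cite{GLX}.

\begin{thm}\label{unimodal}
The inverse $Z$-polynomial of every matroid is unimodal. More precisely,
$$y_k-y_{k-1}\ge q_k\ge0\qquad\text{for }1\le k\le r/2 .$$
If a finite group $\Gamma$ acts on $M$, then $y^\Gamma_{k-1}$ is a subrepresentation of $y^\Gamma_k$ in the same range.
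\end{thm}

\begin{proof}
By Theorem \ref{main}, the map $D:\Tb_E^{\,2k-2-r}\to\Tb_E^{\,2k-r}$ is injective for $k\le r/2$. Its image lies in $\partial C_1$, so its cokernel maps onto $\Ind_E^{\,2k-r}$. Corollary \ref{char} gives the inequalities, and unimodality follows from $y_k=y_{r-k}$.

If $\Gamma$ acts, choose $T$ equivariant, and choose the complements in Lemma \ref{crit} equivariantly. Real representations of finite groups are self-dual, so the proof of Corollary \ref{char} shows that $y_k^\Gamma$ is the class of $\Tb_E^{\,2k-r}$. The injection $D$ commutes with $\Gamma$.
\end{proof}

\head{II. A lower bound theorem.}

\begin{thm}
If $H$ is a flat of rank $r-1$, the polynomial $Y_M-(1+t)\,Y_{M|H}$ has nonnegative and unimodal coefficients. Consequently
$$y_k-y_{k-1}\ge\binom rk-\binom r{k-1}>0\qquad\text{for }1\le k\le r/2 .$$
\end{thm}

\begin{proof}
Consider the maps $\partial_{EH}:\Tb_H\to\Tb_E$ and $d_{HE}:\Tb_E\to\Tb_H$. They are adjoint, they commute with $D$ by Lemma \ref{step}, and $d_{HE}\,\partial_{EH}=0$ by (B2). By Proposition \ref{upper}, the first is injective and the second is surjective. So, in the normalization of Corollary \ref{char}, the space $\ker d_{HE}/\operatorname{im}\partial_{EH}$ has Poincar\'e polynomial $Y_M-(1+t)Y_{M|H}$. As the Hodge form is positive definite, this space is isomorphic to $\ker d_{HE}\cap\ker\partial_{EH}^\dagger$. That space has the hard Lefschetz property by Lemma \ref{kahler}, which proves the first assertion.

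Multiplication by $1+t$ preserves the class of nonnegative, symmetric and unimodal polynomials. By induction on $r$, the polynomial $Y_M-(1+t)^r$ belongs to this class.
\end{proof}

The bound is attained by the Boolean matroid, for which $Y_M=(1+t)^r$.

\head{III. Monotonicity.} For a face $F$ of a polytope $P$, Kalai conjectured that $g_P\ge g_F\,g_{P/F}$, and Braden and MacPherson \cite{BM} proved this for rational polytopes. The inverse polynomials of matroids satisfy the same inequality.

\begin{thm}
For every flat $F$, the polynomials $Q_M-Q_{M|F}\,Q_{M/F}$ and $Y_M-Y_{M|F}\,Y_{M/F}$ have nonnegative coefficients.
\end{thm}

\begin{proof}
Let $B$ be the restriction of $\Tb$ to the flats containing $F$. It is free and cofree by Proposition \ref{upper}. By Theorem \ref{structure}, it has $\Tb_F\otimes\Tb(M/F)$ as a direct summand. Comparing the components at $E$ gives the assertion on $Y$.

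Let $P=\Prim_F(\Tb)$. The inclusion $P\subseteq\Tb_F$ defines a morphism of $M$-bialgebras
$$\alpha:P\otimes\Tb(M/F)\longrightarrow\Tb$$
on the flats which do not strictly contain $F$, and Lemma \ref{extend} extends it to all flats. By the same lemma, a graded projection $\Tb_F\to P$ extends to a morphism of $M/F$-bialgebras $\beta:B\to P\otimes\Tb(M/F)$. By Lemma \ref{auto}, $\beta\alpha$ is an automorphism, so $\alpha$ is injective. Being a morphism of $M$-bialgebras, $\alpha$ embeds $P\otimes\Prim_E(\Tb(M/F))$ in $\Prim_E(\Tb)$. Corollary \ref{char} gives the assertion on $Q$.
\end{proof}

\begin{rem}
Gao, Ruan and Xie also conjecture that $Y_M$ is log-concave \cite[Conjecture 1.5]{GRX}. The results above do not decide that question.
\end{rem}

\end{document}
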